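\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}

\title{Counting Set Differences of Size $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How few pairs $A,B$ with $|A\setminus B|=1$ can a family $\A\subset\Pow[n]$ of given size contain? Leader and Long showed that such a pair appears once $|\A|>\frac{2+o(1)}{n}\binom{n}{\lfloor n/2\rfloor}$. The Graham--Sloane construction has constant $1$ in place of $2$. We close this gap for the counting problem, in favour of the constant $2$. A family $K$ times as large as the Leader--Long bound contains at least $(K-1-o(1))\frac n4|\A|$ such pairs, and this is sharp when $K\to\infty$ slowly; the Graham--Sloane construction gives $K-\frac12$. For every fixed $k$ we also determine, to second order, the least number of pairs with $|A\setminus B|=k$ in a subfamily of the middle layer of any density $\omega(1/n)$. We do not determine the largest family with no such pair at all.
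\end{abstract}

\section{Introduction}

Write $h=\lfloor n/2\rfloor$ and $M=\binom nh$. By Sperner's theorem \cite{sper}, a family $\A\subset\Pow[n]$ with more than $M$ members contains distinct sets $A,B$ with $|A\setminus B|=0$. Kleitman \cite{kleit} went further and found the least number of such pairs in a family of any given size.

Following a question of Kalai, Leader and Long \cite{tilted,LL} studied what happens when $0$ is replaced by $1$. Let us call a pair $\{A,B\}$ \emph{bad} if $|A\setminus B|=1$ or $|B\setminus A|=1$. They proved the following.

\begin{thm}[\cite{LL}]\label{LLthm}
If $\A\subset\Pow[n]$ contains no bad pair, then $|\A|\le\frac{2+o(1)}{n}M$.
\end{thm}

In the other direction, Graham and Sloane \cite{GS} split the middle layer into $n$ classes according to the value of $\sum_{i\in A}i$ modulo $n$. No class contains a bad pair, and some class has size at least $M/n$. The problem left open in \cite{LL} is this factor of $2$. It is the same factor that separates the Graham--Sloane bound from the Johnson bound \cite{john} for constant weight codes of distance $4$; see Katona \cite{katona}. Zhan, Lu and Zhao \cite{ZLZ} recently closed a similar gap for fork-free families, but their result does not apply to codes.

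Here we ask Kleitman's question for bad pairs. The same gap appears in it. Suppose that $|\A|=K\cdot\frac2nM$, where $K$ is large. A random subfamily of the middle layer has about $K\cdot\frac n4|\A|$ bad pairs. A random union of $2K$ Graham--Sloane classes has about $(K-\frac12)\frac n4|\A|$, which vanishes at $|\A|=M/n$. If the constant $2$ is the true one, we should expect the formula $(K-1)\frac n4|\A|$ instead, which vanishes at $|\A|=2M/n$. In Section 2 we show that the last formula is correct for large $K$.

\begin{thm}\label{one}
Let $K=K(n)$ satisfy $1\le K=o(n^{1/9})$, and suppose that $m=2KM/n$ is an integer. Then every family $\A\subset\Pow[n]$ of size $m$ contains at least
\[
(K-1-o(1))\frac{nm}{4}
\]
bad pairs. If $K\to\infty$, however slowly, then some family of size $m$ contains only $(K-1+o(1))\frac{nm}{4}$ bad pairs.
\end{thm}

The first statement contains Theorem \ref{LLthm}. The main point is the second, which comes from a result about all differences and a much wider range of sizes.

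For fixed $k$, it was shown in \cite{LL} that the largest family with no set difference of size $k$ has order $M/n^k$. (See Balogh, Chen and Li \cite{BCL} for the related problem of forbidding one Hamming distance.) In the middle layer, each set $A$ has $|A\setminus B|=k$ for exactly
\[
\Delta_k=\binom hk\binom{n-h}{k}
\]
sets $B$. Let
\[
\Lambda_k(\xi)=\sum_{j=0}^k(-1)^{k-j}\binom kj\frac{\xi^j}{j!},\qquad
\lambda_k=-\min_{\xi\ge0}\Lambda_k(\xi).
\]
Thus $(-1)^k\Lambda_k$ is the $k$th Laguerre polynomial. We have $\lambda_k>0$ for all $k$, and $\lambda_1=\lambda_2=1$, $\lambda_3=1+\sqrt3$. In Section 3 we prove the following.

\begin{thm}\label{general}
Fix $k\in\mathbb N$. Let $c=c(n)\in(0,1)$ be such that $cM$ is an integer and $nc(1-c)\to\infty$. Over all $\A\subset[n]^{(h)}$ with $|\A|=cM$, the least number of ordered pairs $A,B\in\A$ with $|A\setminus B|=k$ is
\[
\left(c^2\Delta_k-(\lambda_k+o(1))\,c(1-c)\binom hk\right)M.
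\]
\end{thm}

The lower bound is the usual eigenvalue bound (see \cite{AC,del}). What is new is that it is attained. For $k=1$ and $n$ even, exact equality in that bound means that every $(h-1)$-set lies in the same number of members of $\A$. So we are looking for approximate designs whose strength is about half the number of points. This is far outside the range of the existence theorems of Keevash \cite{keev} and of Kuperberg, Lovett and Peled \cite{KLP}. We obtain such approximate designs in every layer up to the middle one. Write $\deg(X)$ for the number of members of $\A$ containing $X$.

\begin{cor}\label{designs}
For every $\varepsilon>0$ there is $K_0$ with the following property. If $1\le r\le n/2$ and $K_0\le K\le(n-r)/2$, then there is $\A\subset[n]^{(r)}$ such that the average of $(\deg(X)-K)^2$ over $X\in[n]^{(r-1)}$ is at most $\varepsilon K$.
\end{cor}

In the middle layer, both a random family and a random union of Graham--Sloane classes have variance of order $K$. So we have to beat square-root cancellation by an unbounded factor. This is done by the following colouring theorem, which we prove in Section 4.

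\begin{thm}\label{colour}
Let $q$ be an odd prime, let $\omega=e^{2\pi i/q}$ and let $\varepsilon>0$. Then there are $t\in\mathbb N$ and a colouring $\varphi:\Pow[t]\to\Z_q$ such that, for every non-zero $b\in\Z_q$,
\[
\E_x\Big|\sum_{j\notin x}\omega^{b\varphi(x\cup\{j\})}\Big|^2\le\varepsilon t,
\]
where $x$ is a uniformly random subset of $[t]$.
\end{thm}

Throughout, $[n]=\{1,\ldots,n\}$, $[a,b]=\{a,\ldots,b\}$, and $X^{(r)}$ is the collection of $r$-subsets of $X$. We abbreviate $x\cup\{j\}$ and $x\setminus\{j\}$ to $x+j$ and $x-j$.

\section{Proof of Theorem \ref{one}}

The lower bound uses the random partial chains of Leader and Long \cite{LL}, together with their idea of counting only one member of the family on each chain. They needed at most one partial chain to meet the family. Here we estimate the second moment of the number that do.

\begin{proof}
For the second statement, apply Theorem \ref{general} with $k=1$ and $c=2K/n$. It gives a family in the middle layer with $(K-1+o(1))\frac{nm}{2}$ ordered pairs, and each bad pair is counted twice.

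For the first statement, let $V$ be the number of bad pairs in $\A$. We may assume that $V\le Knm$. Put $b=\lceil n^{2/3}\rceil$, and let $\B$ consist of the members of $\A$ with size in $[h-b,h+b]$. Chernoff's inequality gives $|\B|=(1-O(1/n))m$. \emph{Mark} each $A\in\B$ independently with probability $\binom n{|A|}/M$.

Let $\sigma\in S_n$ be uniformly random, and write $\sigma[i]=\{\sigma(1),\ldots,\sigma(i)\}$. Let $J=[h+b+1,n]$, and for $j\in J$ let
\[
\C_j=\{\sigma[i]+\sigma(j):0\le i\le h+b\}.
\]
Let $Y$ be the number of $j\in J$ for which $\C_j$ contains a marked set.

Suppose that $A\in\C_j$ and $B\in\C_{j'}$, where $j\ne j'$ and $|A|\le|B|$. Then $A\setminus B=\{\sigma(j)\}$, so the pair is bad. Conversely, fix a bad pair in $\B$ with $|A|\le|B|$ and $|A\setminus B|=1$, and fix $j\neq j'$. Then
\[
\mathbb P(A\in\C_j,\ B\in\C_{j'})
=\binom n{|A|}^{-1}\frac1{|A|}\binom{n-|A|}{|B\setminus A|}^{-1}
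\le\binom n{|A|}^{-1}\frac1{|J|(|J|-1)},
\]
as $|A|\ge|J|-1$ and $n-|A|\ge|J|$. Both sets are marked with probability at most $\binom n{|A|}/M$. Summing over $j,j'$ and over both orders of each bad pair, we get
\begin{equation}\label{second}
\E\,Y(Y-1)\le 2V/M.
\end{equation}

Next we estimate $\E Y$. For $A\in\B$, let $\rho(A)$ be the probability that a uniformly random maximal chain from $A$ to $[n]$ contains a marked set other than $A$. Let $\rho$ be the average of $\rho(A)$ over $\B$. Considering the largest marked set on each $\C_j$ gives
\begin{equation}\label{first}
\E Y=|J|\sum_{A\in\B}\frac{1-\rho(A)}{M}=K\big(1-O(n^{-1/3})\big)(1-\rho).
\end{equation}

To see that $\rho$ is small, let $\psi(y)=\max\{y(y-1),0\}$, which is convex and non-decreasing for $y\ge0$. Condition on $\sigma[i]=A$, where $A\in\B$. The sets of $\C_j$ of size greater than $i$ then form a uniformly random chain above $A$, so the conditional expectation of $Y$ is at least $|J|\rho(A)$. The event $\sigma[i]=A$ has probability at least $1/M$. Hence, for each $i$, Jensen's inequality and (\ref{second}) give
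\[
\sum_{A\in\B,\ |A|=i}\psi\big(|J|\rho(A)\big)\le M\,\E\psi(Y)\le2V.
\]
Sum over the $2b+1$ values of $i$ and use Jensen's inequality again. We find that $\psi(|J|\rho)=O(Kn^{5/3})$, and so $\rho=O(K^{1/2}n^{-1/6})$.

Since $K=o(n^{1/9})$, equation (\ref{first}) now gives $\E Y=K-o(1)$. By (\ref{second}),
\[
2V/M\ge(\E Y)^2-\E Y=K(K-1-o(1)).
\]
As $KM=nm/2$, this is the required bound.
\end{proof}

\section{Proof of Theorem \ref{general}}

We first explain the construction. We cut the ground set into many blocks, colour each block using Theorem \ref{colour}, and record both the sum of the colours and a weighted sum of the sizes of the intersections with the blocks. Combining blocks in this way is familiar from product constructions of perfect and nearly perfect codes \cite{KP,phelps}. For $k=1$ this is already enough. For larger $k$ we also leave about $2\sqrt{\xi h}$ points outside the blocks. This has the effect of moving the family to the part of the spectrum where $\Lambda_k$ takes the value $\Lambda_k(\xi)$.

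For $f:[n]^{(h)}\to\mathbb C$, define
\[
Q(f)=\frac1M\sum_{|A\setminus B|=k}f(A)\overline{f(B)},\qquad
T_jf(X)=\sum_{A\supset X}f(A)\quad\big(X\in[n]^{(h-j)}\big).
\]
Two $h$-sets with $|A\setminus B|=i$ have $\binom{h-i}{j-i}$ common subsets of size $h-j$. Also, $\sum_{j\le k}(-1)^{k-j}\binom{h-j}{k-j}\binom{h-i}{j-i}$ equals $1$ if $i=k$ and $0$ otherwise. Therefore
\begin{equation}\label{invert}
Q(f)=\sum_{j=0}^k(-1)^{k-j}\binom{h-j}{k-j}\,\frac1M\sum_{X}|T_jf(X)|^2 .
\end{equation}

We will use the following standard description of the eigenvalues of the Johnson scheme (see \cite{del} or \cite[Chapter 6]{GM}). The operators $T_j^*T_j$ have a common orthogonal decomposition into eigenspaces, indexed by $s\in[0,h]$. The eigenvalue of $T_j^*T_j$ on the space with index $s$ is
\begin{equation}\label{eigen}
\binom sj\binom{s+j+n-2h}{j}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{general}]
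Implied constants in $O(\cdot)$ depend only on $k$.

We begin with the lower bound. By (\ref{invert}) and (\ref{eigen}), the adjacency matrix of the relation $|A\setminus B|=k$ has eigenvalues
\[
\binom hk\Big(\Lambda_k(s^2/h)+O\big(h^{-1/2}(1+s^2/h)^k\big)\Big),\qquad s\in[0,h].
\]
Since $\Lambda_k$ has degree $k$ and positive leading coefficient, they are all at least $-(\lambda_k+o(1))\binom hk$. The constant function has eigenvalue $\Delta_k$. The function $1_\A-c$ is orthogonal to it and has mean square $c(1-c)$. Hence
\[
Q(1_\A)\ge c^2\Delta_k-(\lambda_k+o(1))\,c(1-c)\binom hk .
\]

We turn to the upper bound. The quantity $Q(1_\A)-c^2\Delta_k$ is unchanged when $\A$ is replaced by its complement in $[n]^{(h)}$, so we may assume that $c\le1/2$. Fix $\xi\ge0$ with $\Lambda_k(\xi)=-\lambda_k$. Fix an odd prime $q$, and take $t$ and $\varphi$ from Theorem \ref{colour} with $\varepsilon=1/q$. We will obtain the stated bound with $O(q^{-1/2})$ in place of $o(1)$, for all large $n$. As $q$ is arbitrary, this suffices.

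Let $r$ be the least integer with $r\ge2\sqrt{\xi h}$ and $r\equiv n\pmod t$. Partition $[n]$ into a set $R$ of size $r$ and blocks $I_1,\ldots,I_N$, each identified with $[t]$. For $X\subset[n]$, write $x_i=X\cap I_i$. Choose independent uniformly random elements $g_i(w)\in\Z_q$, for $i\in[N]$ and $w\in[-1,t+1]$, and set
\begin{equation}\label{product}
\Phi(X)=\sum_{i=1}^N\big(\varphi(x_i)+g_i(|x_i|)\big).
\end{equation}
Define
\[
H(X)=\Big(\sum_{i=1}^N i|x_i|,\ \Phi(X)\Big)\in G=\Z_N\times\Z_q .
\]
For $(a,b)\in G$, let $\chi_{a,b}$ be the composition of $H$ with the corresponding character of $G$. Thus
\[
\chi_{a,b}(X)=\zeta^{a\sum_i i|x_i|}\,\omega^{b\Phi(X)},\qquad\mbox{where }\zeta=e^{2\pi\sqrt{-1}/N}.
\]
We claim that, for large $n$ and uniformly in $a$ and $b$,
\begin{align}
\E\,Q(\chi_{a,b})&=\binom hk\big(-\lambda_k+O(q^{-1/2})\big)&&\mbox{if }b\ne0,\label{goodchar}\\
Q(\chi_{a,0})&=O(h^k)&&\mbox{if }a\ne0.\label{rowchar}
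\end{align}

To prove these, write $\chi=\chi_{a,b}$, fix $j\le k$, and let $X$ be a uniformly random $(h-j)$-set. Let $S_l$ be the sum of $\chi(X\cup L)/\chi(X)$ over all $l$-sets $L$ disjoint from $X\cup R$. Then $S_0=1$ and
\begin{equation}\label{expand}
\frac{T_j\chi(X)}{\chi(X)}=\sum_{l=0}^j\binom{|R\setminus X|}{j-l}S_l .
\end{equation}

Suppose first that $b\ne0$ and $l\ge1$. Group the terms of $S_l$ according to the vector $(|L\cap I_i|)_{i\le N}$. For fixed $X$, distinct groups are orthogonal as functions of the $g_i(w)$. The groups in which some entry is at least $2$ contribute $o(n^l)$ to $\E|S_l|^2$, since their number is $O(N^{l-1})$ and each has at most $t^l$ terms. Each of the remaining groups, of which there are at most $N^l$, corresponds to $l$ distinct blocks. Its squared modulus is the product over these blocks of
\[
\Big|\sum_{v\in I_i\setminus x_i}\omega^{b\varphi(x_i+v)}\Big|^2 .
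\]
The intersection of $X$ with $l$ given blocks tends to the uniform distribution as $n\to\infty$. So this product has expectation at most $(t/q)^l+o(1)$, and
\[
\E|S_l|^2\le(n/q)^l+o(n^l).
\]
Now $|R\setminus X|\le r=O(\sqrt n)$, and $|R\setminus X|/\sqrt h$ tends to $\sqrt\xi$ in probability. So in (\ref{expand}) the terms with $l\ge1$ have $L^2$ norm $O(q^{-1/2}h^{j/2})$, and the term with $l=0$ is within $o(h^{j/2})$ of $(\xi h)^{j/2}/j!$ in $L^2$. It follows that
\[
\E|T_j\chi(X)|^2=h^j\Big(\frac{\xi^j}{(j!)^2}+O(q^{-1/2})\Big).
\]
As $\binom n{h-j}=(1+o(1))M$, substituting in (\ref{invert}) gives (\ref{goodchar}).

Now suppose that $b=0$ and $a\ne0$. Put $z_v=\zeta^{ai}$ for $v\in I_i$ and $z_v=0$ for $v\in R$. Then $S_l$ is the $l$th elementary symmetric function of $(z_v)_{v\notin X}$. The power sums $p_d=\sum_{v\notin X}z_v^d$ satisfy $|p_d|\le n\le n^{d/2}$ for $d\ge2$. So Newton's identities give $|S_l|=O((|p_1|+\sqrt n)^l)$. Since $\sum_{v\in[n]}z_v=0$, Hoeffding's inequality for sampling without replacement \cite{hoef} gives $\E|p_1|^{2l}=O(n^l)$. Hence $\E|T_j\chi(X)|^2=O(h^j)$ by (\ref{expand}), and (\ref{rowchar}) follows from (\ref{invert}).

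We can now choose the family. List the elements of $G$ in the order $\Z_N\times\{0\}$, $\Z_N\times\{1\}$, and so on. Let $\tau:G\to[0,1]$ be the function of mean $c$ that equals $1$ on an initial segment of this list, takes some value at the next element, and is $0$ afterwards. Write $\hat\tau(a,b)$ for its Fourier coefficients, normalised so that $\hat\tau(0,0)=c$. Then
\begin{equation}\label{parseval}
\sum_{(a,b)\ne(0,0)}|\hat\tau(a,b)|^2=c(1-c)-O(1/N),\qquad
\sum_{a\ne0}|\hat\tau(a,0)|^2\le c/q .
\end{equation}
The first relation is Parseval's identity. The second sum is the variance of the averages of $\tau$ over the sets $\{i\}\times\Z_q$. These averages are non-negative, have mean $c$ and differ by at most $1/q$, which gives the bound. Note also that $1/N=o(c)$, because $nc\to\infty$.

Choose $\gamma\in G$ uniformly at random and put $f(A)=\tau(H(A)+\gamma)$. Form $\A$ by including each $A\in[n]^{(h)}$ independently with probability $f(A)$. Averaging over $\gamma$ removes the cross terms between distinct characters. Thus (\ref{goodchar}), (\ref{rowchar}) and (\ref{parseval}) give
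\begin{equation}\label{expected}
\begin{split}
\E\,Q(1_\A)=\E\,Q(f)&=\sum_{a,b}|\hat\tau(a,b)|^2\,\E\,Q(\chi_{a,b})\\
&=c^2\Delta_k-\big(\lambda_k+O(q^{-1/2})\big)\,c(1-c)\binom hk .
\end{split}
\end{equation}

It remains to correct the size of $\A$. Let $\mu_{a,b}$ be the mean of $\chi_{a,b}$ over $[n]^{(h)}$. If $b\ne0$, then sets with different vectors $(|x_i|)_{i\le N}$ make orthogonal contributions to $\mu_{a,b}$. So $\E|\mu_{a,b}|^2$ is at most the largest probability of such a vector, which is at most $2^{n-N}/M\le(n+1)2^{-N}$. If $b=0$ and $\zeta^a$ has order $d\ge2$, then $M\mu_{a,0}$ is the coefficient of $z^h$ in
\[
(1+z)^r\prod_{i=1}^N(1+\zeta^{ai}z)^t=(1+z)^r\big(1-(-z)^d\big)^{Nt/d},
\]
so $|\mu_{a,0}|\le2^{(n+r)/2}/M$. Consequently
\[
\E\big(|\A|/M-c\big)^2\le\frac1M+\sum_{(a,b)\ne(0,0)}|\hat\tau(a,b)|^2\,\E|\mu_{a,b}|^2\le e^{-3\eta n}
\]
for large $n$, where $\eta>0$ depends only on $t$.

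By Chebyshev's inequality, $\big||\A|-cM\big|\le e^{-\eta n}M$ with probability at least $1-e^{-\eta n}$. Since $Q(1_\A)\ge0$, there is such an outcome in which $Q(1_\A)$ is at most $(1-e^{-\eta n})^{-1}$ times its expectation. Add or remove at most $e^{-\eta n}M$ sets to make the size exactly $cM$. This changes $Q(1_\A)$ by at most $2e^{-\eta n}\Delta_k$. As $c\ge1/n$, both errors are absorbed by the error term in (\ref{expected}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{designs}]
Put $g=n-r$ and $M'=\binom{2g}{g}$. Let $c$ be the multiple of $1/M'$ nearest to $K/(g+1)$, and let $K'=c(g+1)$, so that $|K-K'|\le1$. If $K_0$ is large, Theorem \ref{general} gives $\A'\subset[2g]^{(g)}$ of size $cM'$ whose degrees on $(g-1)$-sets satisfy
\[
\sum_X\deg(X)(\deg(X)-1)\le\big(c^2g^2-(1-\varepsilon/2)\,c(1-c)g\big)M'.
\]
There are $gM'/(g+1)$ sets $X$, and their average degree is $K'$. Expanding the square gives $\sum_X(\deg(X)-K')^2\le\frac\varepsilon2c(1-c)gM'$. So the average of $(\deg(X)-K)^2$ is at most $\varepsilon K'/2+1\le\varepsilon K$.

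Now let $Z$ be a uniformly random $(g-r)$-subset of $[2g]$, and let $\A=\{A\setminus Z:Z\subset A\in\A'\}$. This is a family of $r$-sets on $n$ points, and the degree of $X$ in $\A$ is the degree of $X\cup Z$ in $\A'$. Hence some choice of $Z$ works.
\end{proof}

\section{Proof of Theorem \ref{colour}}

We do not construct the colouring directly. Instead we show that the relevant infimum cannot be positive, by an argument in the spirit of the tensor power trick.

Take a nearly optimal colouring, and form the product of many copies of it. This leaves its quality unchanged. In the product, the gain from recolouring a single set is governed by a product of two sums of independent variables, one for the upper neighbours and one for the lower. Random shifts of the colours on each level make the two sums independent Gaussians in the limit. Their product is then unbounded, so a positive proportion of the sets can be recoloured with profit. The delicate point is that the total gain must not depend on the size of the original colouring.

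For functions on the power set of a finite set, we use the inner product $\langle f,f'\rangle=\E_xf(x)\overline{f'(x)}$ and the operators
\[
Uf(x)=\sum_{j\notin x}f(x+j),\qquad Df(x)=\sum_{j\in x}f(x-j).
\]
These are adjoint to each other. On $\Pow[t]$, the operator $DU-UD$ is multiplication by $2|x|-t$, which has mean zero. Therefore
\begin{equation}\label{updown}
\|Uf\|=\|Df\|\qquad\mbox{whenever }|f|\equiv1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{colour}]
For a colouring $\varphi:\Pow[t]\to\Z_q$ and $b\ne0$, put
\[
\alpha_b=\frac1t\|U\omega^{b\varphi}\|^2,\qquad\alpha(\varphi)=\sum_{b\ne0}\alpha_b .
\]
Let $\alpha^*$ be the infimum of $\alpha(\varphi)$ over all $t$ and $\varphi$. A random colouring shows that $\alpha^*\le(q-1)/2$. We must show that $\alpha^*=0$, so suppose that $\alpha^*>0$.

Fix a smooth, compactly supported function $\beta:\mathbb C^2\to[0,1]$, not identically zero, whose support lies in the non-empty open set
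\[
\big\{(z,z'):\re\big((\omega-1)\overline{zz'}\big)<-2q\big\}.
\]
Suppose that $\Gamma,\Gamma'$ are independent, rotation-invariant complex Gaussians with $\E|\Gamma|^2=\E|\Gamma'|^2=v>0$. Then $\E\beta(\Gamma,\Gamma')$ is positive and continuous in $v$. Let $\kappa>0$ be its minimum over $v\in[\alpha^*/q,q]$.

Let $0<\delta\le1$, and choose $t$ and $\varphi$ with $\alpha(\varphi)\le\alpha^*+\delta$. Then $\alpha_b\le q$ for all $b$. After multiplying $\varphi$ by a non-zero constant, we may assume that $\alpha_1\ge\alpha^*/q$. Define
\[
u_b=\frac{U\omega^{b\varphi}}{\omega^{b\varphi}},\qquad
d_b=\frac{D\omega^{b\varphi}}{\omega^{b\varphi}},\qquad
v_b=\frac{DU\omega^{b\varphi}}{\omega^{b\varphi}} .
\]
These functions are bounded in terms of $t$. By (\ref{updown}) and adjointness,
\[
\E|u_b|^2=\E|d_b|^2=\E v_b=\alpha_bt .
\]

Let $n=Nt$, and split $[n]$ into $N$ blocks of size $t$. Let $\Phi$ be the random colouring (\ref{product}) of $\Pow[n]$, and write $\chi_b=\omega^{b\Phi}$. From now on, expectations are over both a uniformly random set $x=(x_1,\ldots,x_N)$ and the shifts $g_i(w)$. Limits are as $N\to\infty$, with $\varphi$ fixed. Put
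\[
\eta_i=g_i(|x_i|+1)-g_i(|x_i|),\qquad\eta_i'=g_i(|x_i|-1)-g_i(|x_i|).
\]
Given $x$, these $2N$ variables are independent and uniform on $\Z_q$. We have
\[
X_b:=\frac{U\chi_b}{\chi_b}=\sum_{i}\omega^{b\eta_i}u_b(x_i),\qquad
Y_b:=\frac{D\chi_b}{\chi_b}=\sum_{i}\omega^{b\eta_i'}d_b(x_i).
\]
Each is a sum of bounded, independent, identically distributed terms of mean zero, and $\E|X_b|^2=\E|Y_b|^2=\alpha_bn$. Also $X_{-b}=\overline{X_b}$ and $Y_{-b}=\overline{Y_b}$.

Consider the variables $X_b,Y_b$ with $1\le b\le(q-1)/2$. Because of the random phases, the product of any two of them has mean zero, as does the product of one with the conjugate of a different one. By the central limit theorem, $X_b/\sqrt n$ and $Y_b/\sqrt n$ therefore converge jointly to independent, rotation-invariant complex Gaussians $\Gamma_b$ and $\Gamma_b'$, each with mean square $\alpha_b$.

The sum defining $DU\chi_b$ removes a point and then adds a point. Separating the terms in which both points lie in the same block, we get
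\[
W_b:=\frac{DU\chi_b}{\chi_b}=X_bY_b+\sum_i\Big(v_b(x_i)-\omega^{b(\eta_i+\eta_i')}u_b(x_i)d_b(x_i)\Big).
\]
The terms of the last sum are bounded and independent, with mean $\alpha_bt$. Hence
\begin{equation}\label{Wlimit}
W_b/n-X_bY_b/n\to\alpha_b\qquad\mbox{in }L^2 .
\end{equation}

We now recolour. Let $Z=(X_1,Y_1)/\sqrt n$ and $F=\beta(Z)$. Once the shifts are chosen, $F$ is a function from $\Pow[n]$ to $[0,1]$. Let $0<\theta\le1$. Independently for each set $y$, add $1$ to $\Phi(y)$ with probability $\theta F(y)$, and call the resulting colouring $\Phi'$. Given the shifts, $\omega^{b\Phi'(y)}$ has mean
\[
\chi_b(y)+\theta(\omega^b-1)\chi_b(y)F(y)
\]
and variance at most $4\theta F(y)$. Each $y$ is an upper neighbour of at most $n$ sets, and $\langle U(\chi_bF),U\chi_b\rangle=\E_x(F\overline{W_b})$. So
\begin{equation}\label{recolour}
\begin{split}
\E\|U\omega^{b\Phi'}\|^2\le\ &\alpha_bn+2\theta\re\big((\omega^b-1)\,\E(F\overline{W_b})\big)+4\theta n\,\E F\\
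&+4\theta^2\,\E\|U(\chi_bF)\|^2 .
\end{split}
\end{equation}

First we deal with the terms that are linear in $\theta$. Put $\beta_0=\E\beta(\Gamma_1,\Gamma_1')$, so that $\E F\to\beta_0\ge\kappa$. The variables $X_bY_b/n$ are bounded in $L^2$, so we may pass to the limit using (\ref{Wlimit}). For $b\ne\pm1$, independence of the limiting Gaussians gives $\E(F\overline{W_b})/n\to\alpha_b\beta_0$. For $b=1$ the limit is
\[
\alpha_1\beta_0+\E\big(\beta(\Gamma_1,\Gamma_1')\,\overline{\Gamma_1\Gamma_1'}\big),
\]
and for $b=-1$ it is the conjugate of this. Now $\re(\omega^b-1)\le0$ for every $b$. By the choice of $\beta$, it follows that
\begin{equation}\label{linear}
\lim\frac1n\sum_{b\ne0}\Big(2\re\big((\omega^b-1)\,\E(F\overline{W_b})\big)+4n\,\E F\Big)
\le-8q\beta_0+4q\beta_0\le-4q\kappa .
\end{equation}

For the quadratic term, we claim that
\begin{equation}\label{quadratic}
\limsup\frac1n\,\E\|U(\chi_bF)\|^2\le C,
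\end{equation}
where $C$ depends only on $q$ and $\beta$, and in particular not on $t$.

To see this, identify $\mathbb C^2$ with $\mathbb R^4$, and write $Z=n^{-1/2}\sum_iz_i(x_i)$, where
\[
z_i(x_i)=\big(\omega^{\eta_i}u_1(x_i),\ \omega^{\eta_i'}d_1(x_i)\big).
\]
Let $\psi_i(x_i)=\omega^{b(\varphi(x_i)+g_i(|x_i|))}$ be the factor of $\chi_b$ that belongs to the $i$th block. Adding a point to $x$ changes only one of the $z_i$. Taylor's theorem therefore gives
\begin{equation}\label{taylor}
\frac{U(\chi_bF)}{\chi_b}=FX_b+\frac1{\sqrt n}\,\nabla\beta(Z)\cdot\sum_{i=1}^NR_i+O_\beta(t^2),
\end{equation}
where $R_i\in\mathbb C^4$ is given by
\[
R_i=\sum_{j\in[t]\setminus x_i}\frac{\psi_i(x_i+j)}{\psi_i(x_i)}\big(z_i(x_i+j)-z_i(x_i)\big).
\]
The $R_i$ are bounded, independent and identically distributed. So $N^{-1}\sum_iR_i\to\E R_1$ in $L^2$.

The trivial bound on $\E R_1$ is of order $t^2$, which is too weak, but adjointness gives a bound of order $t$. Fix the shifts, and let $f:\Pow[t]\to\mathbb R$ be one of the four coordinates of $z_1$. The corresponding coordinate of $R_1$ has mean
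\[
\langle U(\psi_1f),\psi_1\rangle-\langle fU\psi_1,\psi_1\rangle
=\langle\psi_1f,D\psi_1\rangle-\langle fU\psi_1,\psi_1\rangle .
\]
We have $|U\psi_1|=|u_b|$ and $|D\psi_1|=|d_b|$, while $|f|$ is bounded by $|u_1|$ or by $|d_1|$. All these functions have norm at most $\sqrt{qt}$. By the Cauchy--Schwarz inequality, each coordinate of $\E R_1$ has modulus at most $2qt$.

Since $Nt=n$, the middle term of (\ref{taylor}) has $L^2$ norm at most $(8q\|\nabla\beta\|_\infty+o(1))\sqrt n$. The first term has $L^2$ norm at most $\sqrt{qn}$, and the last is $o(\sqrt n)$. This proves (\ref{quadratic}).

Finally, sum (\ref{recolour}) over $b\ne0$, divide by $n$, and apply (\ref{linear}) and (\ref{quadratic}). Every outcome has $\alpha(\Phi')\ge\alpha^*$, so
\[
\alpha^*\le\limsup\E\,\alpha(\Phi')\le\alpha^*+\delta-4q\kappa\theta+4qC\theta^2 .
\]
Neither $\kappa$ nor $C$ depends on $\delta$. Taking $\theta=\min\{1,\kappa/2C\}$ and $\delta<2q\kappa\theta$ gives a contradiction. Hence $\alpha^*=0$, as required.
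\end{proof}

\section{Concluding remarks}

We have not settled the original problem of \cite{LL}. The block size in Theorem \ref{colour} grows as $\varepsilon$ decreases, and so the construction says nothing when $K$ is close to $1$. It would be very interesting to know whether the lower bound in Theorem \ref{one} is sharp for every fixed $K\ge1$.

Our results do rule out one natural way of improving the constant $2$. Suppose that every family of $m$ sets in the middle layer has at least $\Delta_1m^2/M-bm$ ordered pairs with $|A\setminus B|=1$. Then a family with no such pair has size at most $bM/\Delta_1$, and the Johnson bound corresponds to $b\sim n/2$. Theorem \ref{general} shows that every valid inequality of this form has $b\ge(1-o(1))n/2$. This remains true if the inequality is only required for families of size $\omega(M/n)$.

For $k\ge2$, the eigenvalue bound forces a set difference of size $k$ in the middle layer once the density exceeds $(\lambda_k+o(1))/\binom hk$. Our construction needs density $\omega(1/n)$. Does the formula in Theorem \ref{general} continue to hold whenever $n^kc(1-c)\to\infty$?

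\end{document}
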